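\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}
\def\d{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\les{\lesssim}
\def\pa{{\mathfrak a}}
\def\pb{{\mathfrak b}}
\def\pc{{\mathfrak c}}
\def\pp{{\mathfrak p}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cY{{\mathcal Y}}
\def\cA{{\mathcal A}}
\def\bv{{\bf v}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\cn}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

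\title[Global WKB analysis for Schr\"odinger--Poisson]{Global in time WKB
analysis for radial Schr\"odinger--Poisson equations with a uniform doping
profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the repulsive Schr\"odinger--Poisson system on $\R^3$ with a uniform
doping profile, in the semi-classical regime. For radial WKB data of size at
most $\e^{1-\kappa}$, where $\kappa>0$ is universal, we prove that the solution
keeps its WKB form for all time, never vanishes, and scatters to a linear plasma
wave. The data may oscillate rapidly, and their energy in quantum units may be
arbitrarily large. The Euler--Poisson solution with the same data always forms a
caustic, so the quantum pressure prevents wave breaking. For data of size $\e$,
the long time semi-classical limit is the defocusing cubic fourth order
Schr\"odinger equation on $\R^5$.
\end{abstract}

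\maketitle

\section{Introduction}\label{sec:intro}

This paper describes, for small $\e>0$ and for all time, solutions of
\begin{align}
i\e\d_t u^\e+\frac{\e^2}{2}\Delta u^\e&=V^\e u^\e,\qquad (t,x)\in\R\times\R^3,
\label{eq:schrod}\\
-\Delta V^\e&=|u^\e|^2-1,\label{eq:poisson}\\
u^\e_{\mid t=0}&=a_0e^{i\Phi_0/\e},\label{eq:CI}
\end{align}
with $u^\e\to1$ and $V^\e\to0$ at spatial infinity. Alazard and Carles
\cite{AC} constructed WKB solutions for non-decaying doping profiles, on a time
interval $[0,T]$ independent of $\e$. They proved that the density and the
velocity converge there to a solution of the Euler--Poisson system, which in
our case reads
\begin{equation}\label{eq:EP}
\d_t\rho+\cn(\rho v)=0,\qquad \d_tv+v\cdot\nabla v=E=-\nabla V,\qquad
\cn E=\rho-1.
\end{equation}

The question of what happens after time $T$ cannot be answered from
\eqref{eq:EP} alone. This system has no dispersion: its small solutions
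oscillate on the spot at the plasma frequency. In the radial case the frequency
depends on the amplitude, so neighboring shells drift out of phase and cross.
This is the wave breaking found by Dawson \cite{Dawson}; see
\cite{CarrilloShu,Rozanova} and Remark~\ref{rem:break}. It occurs for every
non-trivial small radial datum that decays at infinity.

The quantum system does disperse, but very weakly. Its linearization at
$u^\e=1$ has the frequency $(1+\e^2|\xi|^4/4)^{1/2}$, which is flat to fourth
order at the origin. For data of size $\delta$, dispersion acts on the time
scale $\e^{-2}$ and the nonlinearity on the time scale $\delta^{-2}$. Hence
$\delta\sim\e$ is critical. We show that dispersion wins in the end, at this
size and in a supercritical range above it.

\begin{notation}
A \emph{radial field} is a vector field $x\,\alpha(|x|)$, with $\alpha$ real or
complex. We write $H^\infty=\cap_jH^j$ and $X^j=\dot H^1\cap\dot H^j$, where
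$\dot H^1\subset L^6(\R^3)$. The multiplier $P_{\le N}$ has a smooth radial
symbol, equal to $1$ on $\{|\xi|\le N\}$ and to $0$ on $\{|\xi|\ge2N\}$. For
dyadic $N$ we set $P_N=P_{\le N}-P_{\le N/2}$, $f_N=P_Nf$,
$P_{>N}=1-P_{\le N}$ and $P=P_{\le1}$. The symbol $\les$ hides constants that
depend neither on $\e$ nor on the time interval.
\end{notation}

\begin{hyp}\label{hyp}
The data, which may depend on $\e$, are
$a_0=(1+\cn E_0)^{1/2}$ and $\Phi_0\in\dot H^1$, where $E_0$ and
$\nabla\Phi_0$ are real radial fields in $H^\infty$.
\end{hyp}

No neutrality condition and no weighted decay are required.

\begin{theorem}\label{theo:global}
There exist $\kappa>0$, $s\in\mathbb N$ and $\e_0>0$ with the following
property. Let $0<\e\le\e_0$, let Assumption~\ref{hyp} hold, and suppose that
\begin{equation}\label{eq:size}
\delta:=\|E_0\|_{H^s}+\|\nabla\Phi_0\|_{H^s}\le\e^{1-\kappa}.
\end{equation}
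Then \eqref{eq:schrod}--\eqref{eq:CI} has a unique solution with
$u^\e-1,V^\e\in C(\R;X^2)$. Set $E^\e=-\nabla V^\e$.
\begin{itemize}
\item For all time, $u^\e=a^\e e^{i\Phi^\e/\e}$, with $a^\e>0$ and $\Phi^\e$
real and smooth, and
\[
\sup_{t\in\R}\big(\|a^\e(t)-1\|_{L^\infty}
+\|\nabla\Phi^\e(t)\|_{W^{1,\infty}}\big)\le\sqrt\e .
\]
\item There are solutions $(E_\pm,v_\pm)$ of the linear system
\[
\d_tE=-v,\qquad \d_tv=\Big(1+\frac{\e^2}{4}\Delta^2\Big)E,
\]
such that, as $t\to\pm\infty$,
\[
\|E^\e-E_\pm\|_{L^2}+\|\nabla\Phi^\e-v_\pm\|_{L^2}+\|u^\e-1\|_{L^\infty}
\longrightarrow0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The initial phase $\Phi_0/\e$ may be as large as $\e^{-\kappa}$. The dilation
$x\mapsto\sqrt\e\,x$ removes $\e$ from the equations. The energy of the dilated
data is of order $\delta^2\e^{-5/2}$, which reaches $\e^{-1/2-2\kappa}$. In this
sense Theorem~\ref{theo:global} is a large data result.
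\end{remark}

At the critical size we identify the limit. It is nonlinear, and the profile
of the data is arbitrary.

\begin{theorem}\label{theo:limit}
Let $e_0,v_0\in H^\infty$ be real radial fields, and take $E_0=\e e_0$,
$\nabla\Phi_0=\e v_0$. Let $\cA$ be the radial solution of
\begin{equation}\label{eq:4NLS}
i\d_t\cA=\frac18\Delta^2\cA+\frac1{12}|\cA|^2\cA\quad\text{on }\R\times\R^5,
\qquad x\,\cA(0,|x|)=-e_0(x)+iv_0(x).
\end{equation}
There is $C=C(e_0,v_0)$ such that, for small $\e$ and all $t\in\R$,
\[
\Big\|\frac{-E^\e(t)+i\nabla\Phi^\e(t)}{\e}-e^{-it}x\,\cA(\e^2t,|x|)
\Big\|_{L^2(\R^3)}\le C\big(\e^{1/8}+\e^4|t|\big).
\]
\end{theorem}

The error is small for $|t|\ll\e^{-4}$. For the same data, the solution of
\eqref{eq:EP} breaks within a time $O(\e^{-3})$.

\begin{remark}
The proof gives $\kappa=10^{-4}$, which we have not tried to improve. We do not
reach data independent of $\e$, and we make essential use of radial symmetry.
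The dimension matters too: in $\R^n$ the coefficient $1/12$ becomes
$(n-1)(4-n)/24$, and we need it to be positive.
\end{remark}

The works \cite{AC,Zhang} justify \eqref{eq:EP} while its solution is smooth.
In one space dimension, Liu and Tadmor \cite{LiuTadmor} treat subcritical data,
for which the classical solution does not break. Here the classical solution
does break, and the quantum solution is controlled for all time nonetheless.

At fixed $\e$, scattering near a constant state is known for the
Gross--Pitaevskii equation \cite{GNT,GHN}. For the system
\eqref{eq:schrod}--\eqref{eq:poisson}, it is the subject of the recent preprint
\cite{SP}, which is the closest earlier work; we use nothing from it. Our
solutions are not perturbations of linear waves, as Theorem~\ref{theo:limit}
shows. Large data scattering for \eqref{eq:4NLS} is due to Pausader
\cite{Pausader}. Since the size of our data in \eqref{eq:4NLS} may grow like a
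power of $1/\e$, we need polynomial bounds, and we prove them directly.

The proof uses two sets of coordinates. In Lagrangian coordinates, each shell
is an anharmonic oscillator, as in \cite{Dawson}. In action-angle variables the
system then becomes a defocusing equation on $\R^5$, up to a quasilinear
remainder. Its mass, energy and Morawetz identity hold approximately, and they
control the frequencies up to about $\e^{-1/2}$. This is in the spirit of the
almost conservation laws of \cite{CKSTT}. The remainder loses derivatives. We
recover them in Eulerian coordinates, where the system is semilinear, after
factoring out the low frequency part of the phase (compare \cite{Grenier,AC}).
A crude polynomial bound is enough there.

Section~\ref{sec:linear} contains the linear estimates, and
Section~\ref{sec:reduction} the change of unknown. The uniform bounds are proved
in Section~\ref{sec:bounds}, and the two theorems in Section~\ref{sec:end}. From
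now on we drop the superscript $\e$ and set
\[
h=(\e/2)^{1/2},\qquad\Lambda_h=(1+h^4\Delta^2)^{1/2},\qquad
L=h^{-4}(\Lambda_h-1).
\]
The symbol of $L$ is comparable to $|\xi|^4\jb{h\xi}^{-2}$. For $h=0$ we set
$L=\Delta^2/2$.

\section{Estimates for radial functions}\label{sec:linear}

\begin{lemma}\label{lem:radial}
Let $U=x\alpha$ be a smooth radial field on $\R^3$.
\begin{enumerate}
\item If $\alpha$ is viewed as a radial function on $\R^5$, then
$\|U\|_{L^2(\R^3)}=c\|\alpha\|_{L^2(\R^5)}$ and $\Delta U=x\Delta_{\R^5}\alpha$.
\item $|\alpha|\le|\nabla U|$, and
$\|\nabla^j\alpha\|_{L^p(\R^3)}\les\|\nabla^{j+1}U\|_{L^p}$ for $1<p\le\infty$.
\item For smooth $g$,
$\nabla(x\,g(\alpha))=g(\alpha)I+Dg(\alpha)(\nabla U-\alpha I)$.
\item If $|f|$ is radial, then $|x|^{2/p}|f(x)|\les\|f\|_{W^{1,p}}$.
\end{enumerate}
\end{lemma}

These facts are elementary. For (2), use
$\alpha(x)=\int_0^1(\cn U)(\lambda x)\lambda^2d\lambda$.

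\subsection{Strichartz estimates}
For a pair $\pp=(q,p)$ we write $L^\pp=L^q_tL^p_x$, $\pp'=(q',p')$, and
\[
D(\pp)=\frac3p+\frac4q-\frac32,\qquad
\varpi_N(\pp)=N^{-D(\pp)}\jb{hN}^{2/q}.
\]
We call $\pp$ \emph{admissible} if $q\ge2$ and
$\frac1p\le\frac12-\frac7{17q}$. Besides $(3,3)$, $(8,9/4)$, $(q,\infty)$ and
$(\infty,2)$, we use the admissible pairs
\[
\pa=\Big(\frac{40}{19},\frac{10}3\Big),\qquad\pb=\Big(20,\frac52\Big),\qquad
\pc=\Big(\frac{80}{21},\frac{20}7\Big).
\]
They satisfy $D(\pa)=1.3$, $D(\pb)=-0.1$, $D(\pc)=0.6$, and
\begin{equation}\label{eq:holder}
L^\pa\cdot L^\pb\subset L^{\pa'},\qquad L^\pa\cdot L^\pa\subset L^{\pb'},
\qquad L^\pa\cdot L^\pc\subset L^{\pc'}.
\end{equation}
Set
$\|f\|_{S_N}=\|f\|_{L^\infty L^2}+\varpi_N(2,\frac{17}5)^{-1}\|f\|_{L^2L^{17/5}}$.
By H\"older's and Bernstein's inequalities, for admissible $\pp$,
\begin{equation}\label{eq:interp}
\|f_N\|_{L^\pp}\les\varpi_N(\pp)\,\|f_N\|_{L^\infty L^2}^{1-2/q}
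\|f_N\|_{S_N}^{2/q}.
\end{equation}
Let $\|F\|_{\cN_N}$ be the infimum of $\sum\varpi_N(\pp)\|F_\pp\|_{L^{\pp'}}$
over all decompositions $F=\sum F_\pp$, where $\pp$ runs through $\pa$, $\pb$,
$(3,3)$ and $(\infty,2)$.

The next estimate is of the type proved in \cite{Shao,GuoWang,GHN}. We include
the argument because we need uniformity in $h$.

\begin{lemma}\label{lem:strichartz}
Let $0\le h\le1$. If $U$ and $F$ are radial fields and $i\d_tU=LU+F$, then
$\|U_N\|_{S_N}\les\|U_N(0)\|_{L^2}+\|F_N\|_{\cN_N}$.
\end{lemma}

\begin{proof}
Since $U=\nabla\Delta^{-1}\cn U$, it suffices to prove the homogeneous estimate
for radial scalar functions. Rescale space by $N$ and time by
$N^4\jb{hN}^{-2}$. The frequency is then of size one and the symbol is
$\ell(|\xi|)$. On $[1/4,4]$ we have $\ell'\sim\ell''\sim1$, and the higher
derivatives of $\ell$ are bounded, uniformly in $h$ and $N$.

Let $f$ be a radial solution with $\|f(0)\|_{L^2}=1$. The odd extension of
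$g=rf$ solves the same equation on the line. The kernel of that equation is
$O(|t|^{-1/2})$, and it is $O(|t|^{-2})$ when $|r|\le2R$ and $|t|\gg R\ge1$.
The $TT^*$ argument and Plancherel's theorem in $t$ give, respectively,
\[
\|g\|_{L^2_tL^\infty(|r|\le R)}\les R^{1/4},\qquad
\|g\|_{L^2_tL^2(|r|\le R)}\les R^{1/2}.
\]
Hence $\|f\|_{L^2_tL^p(|x|\sim R)}\les R^{5/(2p)-3/4}$. This is summable over
dyadic $R\ge1$ for $p=17/5$. On $|x|\le1$, use $|f|\le\sup_{|r|\le1}|\d_rg|$.

The inhomogeneous estimate follows from \eqref{eq:interp}, duality and the
Christ--Kiselev lemma \cite{CK}, since $q'<2$ for the four pairs in $\cN_N$. By
averaging over rotations, the pieces $F_\pp$ may be assumed radial.
\end{proof}

\subsection{A positive commutator}
On radial functions in $\R^5$, the operator $D_r=\d_r+2/r$ is skew-symmetric.
By Hardy's inequality it maps $H^1$ to $L^2$. For $h=0$, the next lemma is the
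Morawetz inequality of Levandosky and Strauss \cite{LS}. We pass to $h>0$ with
a resolvent formula, a device used for virial identities in \cite{BHL}.

\begin{lemma}\label{lem:morawetz}
If $\alpha\in H^\infty(\R^5)$ is radial, then
$\RE\langle D_r\alpha,L\alpha\rangle\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is real. We have
$\Delta D_r\alpha=D_r\Delta\alpha-4r^{-3}\alpha$. Integrating by parts,
\[
\int_0^\infty D_r\alpha\,\Delta^2\alpha\,r^4dr
=-4\int_0^\infty\alpha\Big(\alpha''+\frac4r\alpha'\Big)r\,dr
=4\int_0^\infty(\alpha')^2r\,dr+6\alpha(0)^2\ge0 .
\]
Now let $h>0$, $H=1+h^4\Delta^2$ and $g_\lambda=(\lambda+H)^{-1}\alpha$. Then
$\Lambda_h\alpha=\frac1\pi\int_0^\infty\lambda^{-1/2}Hg_\lambda\,d\lambda$.
Since $Hg_\lambda=\alpha-\lambda g_\lambda$ and $D_r$ is skew-symmetric,
\[
\langle D_r\alpha,Hg_\lambda\rangle=\lambda\langle\alpha,D_rg_\lambda\rangle
=\lambda h^4\langle\Delta^2g_\lambda,D_rg_\lambda\rangle\ge0 .\qedhere
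\]
\end{proof}

\subsection{Local energy decay}
Set
\begin{gather*}
\|z\|_{\cY}=\|z\|_{L^\infty L^2}+\|\jb x^{-4/9}z\|_{L^{16/7}L^2},\qquad
\|F\|_{\cY'}=\|\jb x^{4/9}F\|_{L^{16/9}L^2},\\
\|\gamma\|_Z=\|\jb x^{8/9}\gamma\|_{L^8L^\infty}.
\end{gather*}
H\"older's inequality gives
\begin{equation}\label{eq:ZY}
\|\gamma z\|_{\cY'}\le\|\gamma\|_Z\|z\|_\cY,\qquad
\|\gamma z\|_{\cY'}\le\|\gamma\|_Z^{1/2}\|\gamma\|_{L^\pb}^{1/2}\|z\|_{L^\pa}.
\end{equation}

\begin{lemma}\label{lem:local}
There is a dyadic $N_0\ge2^{10}$ such that the following holds for $N\ge N_0$.
Let $\bv$ be a real radial field with frequencies at most $2$ and
$\|\bv\|_{L^\infty}\le1$. Let $z$ be radial, with frequencies in $[N/2,2N]$, and
\[
\d_tz+i\Lambda_1z+2\bv\cdot\nabla z+(\cn\bv)z=F .
\]
Then $\|z\|_\cY\les\|z(0)\|_{L^2}+\|F\|_{\cY'}$.
\end{lemma}

\begin{proof}
The operator is skew-symmetric, so
$\|z\|_{L^\infty L^2}^2\le\|z(0)\|_{L^2}^2+2\|F\|_{\cY'}\|z\|_\cY$.

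Let $f$ be the positive frequency part of the odd extension of $rz$, and let
$\bv$ also denote the odd extension of its radial component. Then
\[
\d_tf+i\Lambda_1f+2\bv f'+\bv'f=\widetilde F,
\]
where $\widetilde F$ is the positive frequency part of $rF$. On the frequencies
involved, this projection is a convolution with a Schwartz kernel at scale
$1/N$, so it is bounded on our weighted spaces.

Let $B(r)=\int_{-\infty}^r\jb\lambda^{-64/63}d\lambda$ and $g=\sqrt{B'}f$. Then
\[
\frac d{dt}\int B|f|^2=\langle i[\Lambda_1,B]f,f\rangle+2\int\bv|g|^2
+2\RE\langle B\widetilde F,f\rangle .
\]
The operator $\Lambda_1+\d_r^2$ has a bounded, rapidly decaying kernel, so it
contributes $O(\|g\|_{L^2}^2)$ to the commutator. The operator $-\d_r^2$
contributes $2\RE\langle\sqrt{B'}(-i\d_r)f,g\rangle$. On the spectrum of $f$, we
have $-i\d_r=N/4+Nm(-i\d_r/N)$ for some $0\le m\in C_0^\infty$. The commutator
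of the last operator with $\sqrt{B'}$, applied to $f$, has norm
$O(\|g\|_{L^2})$. Therefore
\[
\frac d{dt}\int B|f|^2\ge\Big(\frac N2-C\Big)\|g\|_{L^2}^2
-2|\langle B\widetilde F,f\rangle| .
\]
For $N$ large, we obtain
\[
\|\jb x^{-32/63}z\|_{L^2L^2}^2\les\|z\|_{L^\infty L^2}^2
+\|F\|_{\cY'}\|z\|_\cY .
\]
Since $\frac49=\frac78\cdot\frac{32}{63}$, interpolation with $L^\infty L^2$
completes the proof.
\end{proof}

\section{Reduction to an equation on $\R^5$}\label{sec:reduction}

\subsection{Local existence}\label{sec:lwp}
For $j\ge2$, the space $X^j\subset L^\infty$ is an algebra with tame estimates.
Take as unknowns $u-1$ and $V^\flat$ in $X^j$. Couple \eqref{eq:schrod} with
\[
V=PV^\flat+(1-P)(-\Delta)^{-1}(|u|^2-1),\qquad
\d_tV^\flat=\e P_{\le2}\Delta^{-1}\cn\IM(\bar u\nabla u),
\]
and $V^\flat(0)=P_{\le2}V(0)$. By local conservation of mass, this system is
equivalent to \eqref{eq:schrod}--\eqref{eq:poisson}. Its nonlinearity is locally
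Lipschitz on $X^j\times X^j$. So there is a unique maximal solution. It is
radial, it lies in every $X^j$, and it continues as long as $u-1$ and $V$ stay
bounded in $X^2$.

\subsection{Lagrangian coordinates}
Suppose that $u=ae^{i\Phi/\e}$ does not vanish on some time interval. Set
$\rho=a^2$, $v=\nabla\Phi$ and $E=-\nabla V$. The fields $v$ and $E$ lie in
$H^\infty$, and
\[
\d_t\rho+\cn(\rho v)=0,\qquad
\d_tv+v\cdot\nabla v=E+2h^4\nabla\Big(\frac{\Delta a}a\Big),\qquad
\cn E=\rho-1 .
\]
Assume also that $\|(\nabla E,\nabla v)\|_{L^\infty}\le c_0$, where $c_0$ is a
small absolute constant.

Write $E=xe$ and $v=x\nu$, and set $Y(t,x)=x(1+3e)^{1/3}$. Then
$|Y|^3=3\int_0^{|x|}\rho\,r^2dr$. Hence $\det\nabla Y=\rho$ and
$\d_tY+v\cdot\nabla Y=0$. Denote the inverse of $Y(t,\cdot)$ by
\[
X(t,y)=y+A(t,y),\qquad A=y\,\eta .
\]
Then $\d_tA=v\circ X$, $a\circ X=\det(I+\nabla A)^{-1/2}$, and
\begin{equation}\label{eq:lag}
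\d_t^2A=y\,f(\eta)+2h^4\Big[\nabla\frac{\Delta a}a\Big]\circ X ,
\end{equation}
where $yf(\eta)=E\circ X$, that is,
\[
f(\eta)=\frac{(1+\eta)^{-2}-(1+\eta)}3=-\eta+\eta^2-\frac43\eta^3+\dots
\]

\begin{lemma}\label{lem:osc}
There is a smooth local diffeomorphism $\Psi(\zeta)=\zeta+O(|\zeta|^2)$ of $\C$
such that $w=\Psi(\eta+i\dot\eta)$ turns the equation $\ddot\eta=f(\eta)$ into
\[
\dot w=-i\Omega(|w|^2)w,\qquad\Omega(\lambda)=1+\frac\lambda{12}+O(\lambda^2),
\]
with $\Omega$ smooth.
\end{lemma}

\begin{proof}
This is the classical normal form at a non-degenerate center. The period is a
smooth function of the energy. Normalizing it to $2\pi$ gives a smooth circle
action $\phi_\vartheta$, and we take
$\Psi=\frac1{2\pi}\int_0^{2\pi}e^{i\vartheta}\phi_\vartheta\,d\vartheta$. For
$\ddot\eta+\eta+c_2\eta^2+c_3\eta^3+\dots=0$, the frequency at amplitude $|w|$
is $1+(\frac38c_3-\frac5{12}c_2^2)|w|^2+\dots$; see \cite[\S28]{LL}. Here
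$c_2=-1$ and $c_3=4/3$.
\end{proof}

\begin{remark}\label{rem:break}
For $h=0$ we get $w(t)=e^{-it\Omega(|w_0|^2)}w_0$. If $w_0\not\equiv0$ decays at
infinity, there is a radius $r$ at which $\Omega(|w_0|^2)$ has a non-zero
derivative $\Omega_r$. At this radius,
\[
\d_r\big(r(1+\eta)\big)=1+O(\delta)+t\,r\,\Omega_r\,\dot\eta/\Omega .
\]
Since $\dot\eta$ is periodic and changes sign, this vanishes in finite time, and
the density blows up. For data equal to $\delta$ times a fixed profile, the time
is $O(\delta^{-3})$.
\end{remark}

We now define
\[
w=\Psi(\eta+i\d_t\eta),\qquad W=yw,\qquad\beta=\cL W=:yb,
\]
where $\cL g=\RE g+i\Lambda_h^{-1}\IM g$.

\begin{lemma}\label{lem:compare}
There is a smooth local diffeomorphism $\Theta$, with $\Theta(0)=0$, such that
$(\nabla W,w)\circ Y=\Theta(\nabla E,e,\nabla v,\nu)$. Moreover
$|W|\circ Y\sim|E|+|v|$, and
\begin{align}
\|\nabla^{j+1}W\|_{L^2}&\les\|\nabla^j(\rho-1)\|_{L^2}
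+\|\nabla^j\cn v\|_{L^2}\qquad(j\ge0),\label{eq:moser}\\
\|W-(-E+iv)\|_{L^2}&\les\|w\|_{L^\infty}\|W\|_{L^2}
+\|W\|_{L^\infty}\|\nabla W\|_{L^2}.\label{eq:close}
\end{align}
\end{lemma}

\begin{proof}
We have $1+\eta\circ Y=(1+3e)^{-1/3}$ and
$\d_t\eta\circ Y=\nu(1+3e)^{-1/3}$. Also $\nabla X\circ Y=(\nabla Y)^{-1}$ and
$\nabla\d_tA\circ Y=\nabla v(\nabla Y)^{-1}$. With Lemma~\ref{lem:radial}(3),
these formulas define $\Theta$. Its linear part is
$(-\nabla E+i\nabla v,-e+i\nu)$.

By the chain rule, $\nabla^{j+1}W\circ Y$ is a sum of products of derivatives
of $(\nabla E,e,\nabla v,\nu)$, of total order $j$, with bounded coefficients.
The Gagliardo--Nirenberg inequalities and Lemma~\ref{lem:radial}(2) give
\eqref{eq:moser}, since $E$ and $v$ are gradients. For \eqref{eq:close}, use
$(-E+iv)\circ X=W+O(|w||W|)$ and
$\|g\circ X-g\|_{L^2}\les\|A\|_{L^\infty}\|\nabla g\|_{L^2}$.
\end{proof}

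Let $m_h=\Lambda_h^{-1}(\Lambda_h+1)^{-1}$, so that
$1-\Lambda_h^{-1}=h^4\Delta^2m_h$. The operators $m_h$ and $\Lambda_h^{-1}$ have
kernels bounded in $L^1$, uniformly in $h$. Let $\omega$ be the collection of the
real components of $(\nabla W,m_h\nabla W,w,b)$. The letter $\cE$ stands for any
finite sum of terms
\begin{equation}\label{eq:E}
g_1(\omega)\nabla^3\omega,\qquad g_2(\omega)\nabla\omega\,\nabla^2\omega,\qquad
g_3(\omega)(\nabla\omega)^3,
\end{equation}
where the $g_i$ are smooth near the origin, do not depend on $h$, and
$g_1(0)=0$.

\begin{proposition}\label{prop:eq}
Suppose that $\|\omega\|_{L^\infty}$ is small. In the slow time $\tau=h^4t$, the
radial field $U=h^{-2}e^{it}\beta=:y\alpha$ solves
\begin{equation}\label{eq:U}
i\d_\tau U=LU+\sigma(|\alpha|^2)U+F,\qquad
\sigma(\lambda)=h^{-4}\big(\Omega(h^4\lambda)-1\big).
\end{equation}
Here $F$ is a finite sum of terms $h^{-2}e^{it}M\cE$, with
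$M\in\{1,m_h,\Lambda_h^{-1}\}$. On the range of $|\alpha|^2$ we have
$\sigma'\sim1$.
\end{proposition}

\begin{proof}
We have $a\circ X=1-\frac12\cn A+O(|\nabla A|^2)$, and $A$ is a gradient. So the
last term of \eqref{eq:lag} equals $-h^4\Delta^2A$ plus $h^4$ times terms of the
form \eqref{eq:E}, with $\nabla A$ in place of $\omega$. Next,
$A=\RE W+y\,g(w)$ with $g=O(|w|^2)$. By Lemma~\ref{lem:radial}(3),
$\nabla A-\RE\nabla W$ is a smooth function of $\omega$ that vanishes to second
order. Hence the last term of \eqref{eq:lag} is $-h^4\Delta^2\RE W+h^4\cE$.

Since $D\Psi=I+O(|w|)$, Lemma~\ref{lem:osc} gives
\[
\d_tW=-iW-ih^4\Delta^2\RE W-i\,n(w)W+h^4\cE,\qquad n(w):=\Omega(|w|^2)-1 .
\]
Applying $\cL$, we find
\[
\d_t\beta=-i\Lambda_h\beta+\cL\big(-i\,n(w)W+h^4\cE\big).
\]
We have $\cL-I=-ih^4\Delta^2m_h\IM$. By Lemma~\ref{lem:radial}(3) again,
$(\cL-I)(-i\,n(w)W)=h^4m_h\cE$. Finally,
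\[
n(w)W-n(b)\beta=G(w,b)(W-\beta)=G(w,b)\big(ih^4\Delta^2m_h\IM W\big)=h^4\cE,
\]
where $G(w,b)$ is a real-linear map of $\C$, smooth in $(w,b)$, with $G(0,0)=0$.
\end{proof}

\section{Uniform bounds}\label{sec:bounds}

Fix $\kappa=10^{-4}$, an integer $k\ge1000/\kappa$, and $s=k+3$. Set
\[
K=1+\delta/\e\les h^{-2\kappa},\qquad\mu=h^{-1/100}.
\]
Lemma~\ref{lem:compare} gives $\|U(0)\|_{H^s}\les K$. Except in
Section~\ref{sec:high}, time norms are taken in the variable $\tau\in[0,T]$.

\begin{proposition}\label{prop:boot}
Suppose that $u$ does not vanish for $\tau\in[0,T]$, and that
\begin{gather}
\|(\nabla E,\nabla v)\|_{L^\infty L^\infty}\le c_0,\label{H1}\\
\|U\|_{L^\infty L^2}+\sup_N\jb N^2\|U_N\|_{S_N}\le\mu,\label{H2}\\
\|(h\nabla)^kU\|_{L^\infty L^2}\le h^{-4}.\label{H3}
\end{gather}
If $h$ is small enough, independently of $T$, then these three bounds hold with
their right hand sides divided by $2$.
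\end{proposition}

\subsection{The remainder}
The role of \eqref{H3} is to make the frequencies $N>h^{-1-\kappa}$ negligible.
For such $N$ we have $h^{-1}\le N$ and $hN\ge N^{\kappa/(1+\kappa)}$. Hence
\begin{equation}\label{eq:tail}
\|U_N\|_{L^\infty L^2}\les h^{-4}(hN)^{-k}\le N^{-400}.
\end{equation}

\begin{lemma}\label{lem:sizes}
Let $\pp=(q,p)$ be admissible, with $q\ge40/19$. For integers $0\le j\le6$ with
$j>D(\pp)$,
\[
\|\nabla^jU\|_{L^\pp}+h^{-2}\|\nabla^jW\|_{L^\pp}
\les\mu^2h^{-(j-2-D(\pp))_+}.
\]
For integers $0\le j\le5$ with $j+1>D(\pp)$,
\[
\|\nabla^j\alpha\|_{L^\pp}+h^{-2}\|\nabla^j\omega\|_{L^\pp}
\les\mu^2h^{-(j-1-D(\pp))_+}.
\]
\end{lemma}

\begin{proof}
We have $W=\RE\beta+i\Lambda_h\IM\beta$. By \eqref{eq:interp} and \eqref{H2},
the frequency $N$ contributes at most $\mu N^{j-D(\pp)}\jb N^{-2}\jb{hN}^3$ to
the first estimate. The sum over $N\le h^{-1-\kappa}$ is
$O(\mu h^{-10\kappa}h^{-(j-2-D(\pp))_+})$, and $h^{-10\kappa}\le\mu$. For larger
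$N$, use \eqref{eq:interp} and \eqref{eq:tail}, noting that $1-2/q\ge1/20$. The
second estimate follows from the first and Lemma~\ref{lem:radial}(2).
\end{proof}

In particular,
\begin{equation}\label{eq:Linf}
\|\nabla^j\omega\|_{L^\infty L^\infty}\les\mu^2h^{3/2-j}.
\end{equation}
So Proposition~\ref{prop:eq} applies. By Lemma~\ref{lem:compare}, the bound
\eqref{H1} is improved.

\begin{lemma}\label{lem:remainder}
We have
\[
\sum_N\jb N^2\|F_N\|_{\cN_N}\les\mu^4h^{0.3},\qquad
\|F\|_{L^{\pc'}}\les\mu^4h^{1.3}.
\]
\end{lemma}

\begin{proof}
Let $0\le i\le2$ and $J=3+i$. Since $g_1(0)=0$, the function $\nabla^i\cE$ is a
sum of products $\nabla^{j_1}\omega\cdots\nabla^{j_l}\omega$ with bounded
coefficients, where
\[
l\ge2,\qquad j_1\ge\dots\ge j_l\ge0,\qquad j_1+\dots+j_l=J .
\]
Put the first factor in $L^\pa$, the second in $L^\pb$ or $L^\pc$, and the others
in $L^\infty L^\infty$. By \eqref{eq:holder}, Lemma~\ref{lem:sizes} and
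\eqref{eq:Linf}, the product is $O(\mu^4h^{4-d})$ in $L^{\pa'}$ and in
$L^{\pc'}$, where
\[
d=(j_1-2.3)_++(j_2-0.9)_++\sum_{m\ge3}(j_m-1)_+ .
\]
We claim that $d\le J-2.3$. This is clear if $j_1\ge3$. If $j_1=2$, then
$j_2\ge1$ and $d\le J-2.9$. If $j_1=1$, then $d=0.1$. Therefore
\[
\|\nabla^iF\|_{L^{\pa'}}+\|\nabla^iF\|_{L^{\pc'}}\les\mu^4h^{1.3-i}.
\]
The case $i=0$ gives the second estimate of the lemma.

For $N\ge1$ we have $N^2\varpi_N(\pa)=N^{0.7}\jb{hN}^{0.95}$. Use $i=1$ for
$1\le N\le1/h$, and $i=2$ for $N>1/h$. The two sums are $O(\mu^4h^{0.3})$ and
$O(\mu^4h^{0.6})$.

For $N<1$, write $g_1(\omega)\nabla^3\omega$ as
$\nabla^2(g_1(\omega)\nabla\omega)$ plus terms of the other two types in
\eqref{eq:E}. The function $g_1(\omega)\nabla\omega$ is $O(\mu^4h^4)$ in
$L^{\pa'}$. The other two types are $O(\mu^4h^4)$ in $L^{\pb'}$, as we see by
putting two factors in $L^\pa$. The weights $N^2\varpi_N(\pa)\sim N^{0.7}$ and
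$\varpi_N(\pb)\sim N^{0.1}$ are summable. So these frequencies contribute
$O(\mu^4h^2)$.
\end{proof}

\subsection{Approximate conservation laws}

\begin{lemma}\label{lem:cons}
We have
\begin{gather*}
\|U\|_{L^\infty L^2}\les K,\qquad\|U\|_{L^\infty H^{7/4}}\les K^2,\qquad
\|U\|_{L^\infty H^2}\les h^{-\kappa}K^2,\\
\int_0^T\!\!\int_{\R^3}|y|\,|\alpha|^4\,dy\,d\tau\les K^4 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Sigma'=\sigma$ with $\Sigma(0)=0$, so that $\Sigma(\lambda)\sim\lambda^2$.
When $F=0$, equation \eqref{eq:U} conserves
\[
\|U\|_{L^2}^2\qquad\text{and}\qquad
\langle LU,U\rangle+\int\Sigma(|\alpha|^2)|y|^2dy .
\]
Initially these are $O(K^2)$ and $O(K^4)$. Their increments are bounded by the
time integrals of $|\langle F,U\rangle|$, $|\langle F,LU\rangle|$ and
$|\langle F,\sigma U\rangle|$. By Lemma~\ref{lem:remainder} and \eqref{H2}, the
first two integrals are $O(\mu^5h^{0.3})$. The third is at most a constant times
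\[
\|F\|_{L^{\pc'}}\|\alpha\|_{L^\pc}\|\alpha\|_{L^\infty L^\infty}
\|U\|_{L^\infty L^\infty}\les\mu^{10}h^{0.8}.
\]
All three are $O(1)$. Hence $\|U\|_{L^2}\les K$ and
$\langle LU,U\rangle\les K^4$. For $N\le h^{-1-\kappa}$ we have
$\jb{hN}\les\min(h^{-\kappa},\jb N^{1/4})$. Together with \eqref{eq:tail}, this
gives the two Sobolev bounds.

Now view $\alpha$ as a function on $\R^5$, and let
$\mathcal M=\IM\langle D_r\alpha,\alpha\rangle$. Then
$|\mathcal M|\les\|U\|_{H^1}^2\les K^4$. Writing $F=y\widetilde F$, we compute
\[
\frac{d\mathcal M}{d\tau}=2\RE\langle D_r\alpha,L\alpha\rangle
+4\int_{\R^5}\frac{\sigma(|\alpha|^2)|\alpha|^2-\Sigma(|\alpha|^2)}r
+2\RE\langle D_r\alpha,\widetilde F\rangle .
\]
The first term is non-negative by Lemma~\ref{lem:morawetz}. Since
$\sigma'\sim1$, the second is comparable to
$\int_{\R^5}|\alpha|^4/r=c\int_{\R^3}|y||\alpha|^4$. Finally
$|yD_r\alpha|\les|\nabla U|$, so the time integral of the third term is
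$O(\|F\|_{L^{\pc'}}\|\nabla U\|_{L^\pc})=O(1)$.
\end{proof}

\subsection{Space-time bounds}\label{sec:spacetime}
Let $\Gamma=\|\alpha\|_{L^2L^\infty}$. We estimate the nonlinearity in two ways.
First,
\[
\|\sigma U\|_{L^1L^2}\les\Gamma^2K .
\]
Second, $|\sigma U|^{3/2}\les|y||\alpha|^4|U|^{1/2}$ and
$\|U\|_{L^\infty}\les\|U\|_{H^{7/4}}$. So Lemma~\ref{lem:cons} gives
\[
\|\sigma U\|_{L^{3/2}L^{3/2}}\les K^{10/3}.
\]
Since $D(3,3)=5/6$, Lemmas~\ref{lem:strichartz} and \ref{lem:remainder} yield,
for $N\le1/h$,
\[
\|U_N\|_{S_N}\les K\jb N^{-2}+\min\big(\Gamma^2K,\;N^{-5/6}K^{10/3}\big).
\]
By Lemma~\ref{lem:radial}(2) and \eqref{eq:interp},
\[
\Gamma\le\|\nabla U\|_{L^2L^\infty}\les\sum_NN^{1/2}\jb{hN}\|U_N\|_{S_N}.
\]
By \eqref{H2}, the frequencies $N>1/h$ contribute $O(h^{3/2}\mu)$. Summing over
the others, we get $\Gamma\les K+\Gamma^{4/5}K^{12/5}$. Hence
\begin{equation}\label{eq:Gamma}
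\Gamma\les K^{12}.
\end{equation}
Moser's inequality on $\R^5$ and Lemma~\ref{lem:radial}(1) now give
\[
\|\sigma U\|_{L^1H^2}\les\Gamma^2\|U\|_{L^\infty H^2}\les h^{-\kappa}K^{26}.
\]
By Lemmas~\ref{lem:strichartz} and \ref{lem:remainder}, the left hand side of
\eqref{H2} is $O(h^{-53\kappa})$. Since $53\kappa<1/100$, the bound \eqref{H2}
is improved.

\subsection{High frequencies}\label{sec:high}
It remains to improve \eqref{H3}. We return to Eulerian coordinates and to the
time $t$. We replace $u(t,x)$ by $u(t,hx)$, and $V(t,x)$ by $V(t,hx)/\e$. The
system becomes
\[
i\d_tu+\Delta u=Vu,\qquad-\Delta V=\tfrac12(|u|^2-1).
\]
Write $u=e^{\varrho+i\varphi}$. In terms of the original variables,
$\nabla\varphi$ is $v/(2h)$ and $\nabla^2\varphi$ is $\nabla v/2$.

\smallbreak
\noindent\emph{Step 1: the coefficients.} We claim that each
$\gamma\in\{\varrho,\nabla\varrho,\nabla^2\varphi,|\nabla\varphi|^2\}$ satisfies
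\begin{equation}\label{eq:coef}
\|\gamma\|_{L^\infty L^\infty}+\|\gamma\|_Z\les h^{1/2},\qquad
\|\gamma\|_{L^\pb}\les h^{-7/5},
\end{equation}
and that
\begin{equation}\label{eq:coef2}
\|(\nabla\varrho,\nabla^3\varphi)\|_{L^\pa}\les h^{-14/5},\qquad
\|(\varrho,\Delta\varphi)\|_{L^\infty L^2}\les h^{-3/2}.
\end{equation}

To see this, work first in the variables $(\tau,x)$. By
Lemma~\ref{lem:compare}, $\varrho$ and $\nabla^2\varphi$ are smooth functions of
$\omega\circ Y$ that vanish at $0$. Also
$|\nabla\varphi|^2\les h^{-2}|W\circ Y|^2$, and each rescaled derivative carries
a factor $h$. Apply Lemma~\ref{lem:sizes} with the pairs $(8,9/4)$ and
$(8,\infty)$. Apply Lemma~\ref{lem:radial}(4), with $p=9/4$ for the first three
functions and with $p=2$ for $W$. This gives
\[
\|\jb x^{8/9}\gamma\|_{L^8_\tau L^\infty}\les h^2\mu^4 .
\]
Passing to the new variables costs $h^{-1/2-8/9}$, and
$h^{11/18}\mu^4\le h^{1/2}$. The $L^\infty$ bounds follow from
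\eqref{eq:Linf} and Lemma~\ref{lem:sizes}. The remaining norms are $O(1)$ in the
variables $(\tau,x)$, and the change of variables costs $h^{-4/q-3/p}$. This
proves the claim.

\smallbreak
\noindent\emph{Step 2: removing the low frequency phase.} Let
\[
\theta=P\varphi,\qquad\bv=\nabla\theta,\qquad
\chi=e^{-i\theta}u-1=e^{\varrho+i(1-P)\varphi}-1 .
\]
Since $\d_t\varphi=-V+\Delta\varrho+|\nabla\varrho|^2-|\nabla\varphi|^2$, we find
\[
\d_t\chi-i\Delta\chi+2\bv\cdot\nabla\chi+(\cn\bv)\chi=-iG(1+\chi)-\cn\bv,
\]
where
\[
G=(1-P)(-\Delta)^{-1}\big(\RE\chi+\tfrac12|\chi|^2\big)
+P\big(\Delta\varrho+|\nabla\varrho|^2-|\nabla\varphi|^2\big)+|\bv|^2 .
\]
The operators $P$, $P\Delta$ and $(1-P)\Delta^{-1}$ have integrable, rapidly
decaying kernels, so they preserve our weighted norms. Hence \eqref{eq:coef}
also holds for $\gamma\in\{\chi,\nabla\bv,G\}$. Moreover
$\|\bv\|_{L^\infty}\le1$, $\|\nabla\chi\|_{L^\pa}\les h^{-14/5}$ and
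$\|\chi\|_{L^\infty L^2}\les h^{-3/2}$.

For $N\ge N_0$, set
\[
z_N=\cL_N\chi:=\Lambda_1(-\Delta)^{-1}\RE\chi_N+i\IM\chi_N .
\]
Then $\|z_N\|_\cY\sim\|\chi_N\|_\cY$. The last two terms of $G$ have frequencies
at most $4$. Therefore
\[
\d_tz_N+i\Lambda_1z_N+2\bv\cdot\nabla z_N+(\cn\bv)z_N=R_N,
\]
with
\[
R_N=[2\bv\cdot\nabla+\cn\bv,\cL_N]\chi+\cL_N(-iG\chi)
+\tfrac i2\Delta^{-1}P_N|\chi|^2 .
\]

\smallbreak
\noindent\emph{Step 3: the source.} Let $\chi^>=P_{>N/32}\chi$. We claim that
every term of $R_N$ is a product of one of $\chi,\nabla\bv,G$ with $\chi^>$, up
to bounded factors, and up to averages over translations against measures whose
moments are bounded uniformly in $N$.

In the commutator, $\chi$ may be replaced by its part $\widetilde\chi$ with
frequencies comparable to $N$. If $k_N$ is the kernel of either multiplier in
$\cL_N$, then
\[
[\bv\cdot\nabla,k_N*]\widetilde\chi(x)
=\int k_N(x')\big(\bv(x)-\bv(x-x')\big)\cdot\nabla\widetilde\chi(x-x')\,dx' .
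\]
This has the form $\nabla\bv\cdot N^{-1}\nabla\widetilde\chi$. Next,
\[
P_N(G\chi)=P_N\big(G\,P_{>N/8}\chi+P_{>N/8}G\cdot P_{\le N/8}\chi\big).
\]
Here $P_{>N/8}G=P_{>N/8}(-\Delta)^{-1}(\RE\chi+\frac12|\chi|^2)$. In this
expression, and in $P_N|\chi|^2$, we may replace $|\chi|^2$ by
$|\chi|^2-|P_{\le N/32}\chi|^2$, which contains a factor $\chi^>$. The claim
follows.

Since $\|\chi^>\|_{L^\pa}\les\|\nabla\chi\|_{L^\pa}$, the two inequalities
\eqref{eq:ZY} and Lemma~\ref{lem:local} give
\begin{equation}\label{eq:rec}
\|\chi_N\|_\cY\les\|\chi_N(0)\|_{L^2}
+\min\Big(h^{-4},\;h^{1/2}\sum_{M\ge N/16}\|\chi_M\|_\cY\Big).
\end{equation}

\smallbreak
\noindent\emph{Step 4: conclusion.} Let
$\mathfrak m=\sup_{N\ge N_0}N^{k+2}\|\chi_N\|_\cY$. It is finite, because the
solution is smooth on a compact time interval. By \eqref{eq:size},
$\|\chi(0)\|_{H^{k+2}}\les h^{-3/2}$. In \eqref{eq:rec}, use the first bound for
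$N<16N_0$ and the second for $N\ge16N_0$. We get
$\mathfrak m\les h^{-4}+h^{1/2}\mathfrak m$. For small $h$, it follows that
$\|\chi\|_{L^\infty H^{k+1}}\les h^{-4}$.

Now $\rho=|1+\chi|^2$ and $\varphi=\theta+\IM\log(1+\chi)$. By Moser's
inequality and \eqref{eq:coef2}, $\rho-1$ and $\Delta\varphi$ are $O(h^{-4})$ in
$L^\infty H^{k-1}$. In the original variables, \eqref{eq:moser} then gives
\[
\|(h\nabla)^{k-1}\nabla W\|_{L^2}\les h^{-5/2},\qquad\text{so}\qquad
\|(h\nabla)^kU\|_{L^2}\les h^{-7/2}.
\]
This improves \eqref{H3} and completes the proof of
Proposition~\ref{prop:boot}.\qed

\section{Long time behavior: proof of Theorems~\ref{theo:global} and
\ref{theo:limit}}\label{sec:end}

Replacing $u(t)$ by $\bar u(-t)$ reverses time, so we only consider $t\ge0$.

\begin{proof}[Proof of Theorem~\ref{theo:global}]
For small $h$, the bounds \eqref{H1}--\eqref{H3} hold strictly at $T=0$. Their
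left hand sides are continuous in $T$. While they hold, $\rho=1+\cn E$ stays
close to $1$. Moreover $E$ and $v$ stay bounded in $H^2$, so $u-1$ and $V$ stay
bounded in $X^2$. By Section~\ref{sec:lwp} and Proposition~\ref{prop:boot}, the
solution is global, and the estimates of Section~\ref{sec:bounds} hold with
$T=\infty$. By Lemmas~\ref{lem:compare} and \ref{lem:sizes},
\[
\|a-1\|_{L^\infty}+\|v\|_{W^{1,\infty}}\les\mu^2h^{3/2}.
\]
For small $\e$, this gives the first assertion.

Now fix $\e$. We have $\sigma U\in L^1L^2$ and
$\sum_N\|F_N\|_{\cN_N}<\infty$, and all time exponents in $\cN_N$ are finite.
So Lemma~\ref{lem:strichartz} shows that $e^{i\tau L}U(\tau)$ converges in $L^2$
as $\tau\to\infty$. By \eqref{H3}, it converges in $H^5$. Hence $W-W_+\to0$ in
$H^3$, where $W_+$ solves
\[
\d_tW_+=-iW_+-ih^4\Delta^2\RE W_+ .
\]
By density and stationary phase, $W_+\to0$ in $W^{1,\infty}$. The same is then
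true of $W$. Writing $W_+=-E_++iv_+$, we obtain the convergence in $L^2$ from
\eqref{eq:close}. Finally $a\to1$ uniformly, by Lemma~\ref{lem:compare}, and
$\|\Phi\|_{L^\infty}\les\|v\|_{L^2}^{2/3}\|v\|_{L^\infty}^{1/3}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
Here $K\les1$, so Theorem~\ref{theo:global} applies for small $\e$. By
\eqref{eq:Gamma}, $\|\alpha\|_{L^2L^\infty}\les1$.

Let $\alpha^0(\tau)=2\cA(4\tau)$ and $U^0=y\alpha^0$. Then
\[
i\d_\tau U^0=\tfrac12\Delta^2U^0+\tfrac1{12}|\alpha^0|^2U^0 .
\]
The arguments of Lemma~\ref{lem:cons} and Section~\ref{sec:spacetime}, with
$h=0$ and $F=0$, bound $\|\alpha^0\|_{L^2L^\infty}$ on the interval of existence
of the smooth solution. By Moser's inequality and Gronwall's lemma, $U^0$ is
global and bounded in every $H^j$.

We compare this equation with \eqref{eq:U}. The symbol of $L-\Delta^2/2$ is
$O(h^4|\xi|^8)$, and $\sigma(\lambda)=\lambda/12+O(h^4\lambda^2)$. By
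\eqref{eq:close}, $\|U(0)-U^0(0)\|_{L^2}\les h$. Duhamel's formula,
Lemma~\ref{lem:strichartz} and Lemma~\ref{lem:remainder} give
\[
\|(U-U^0)(\tau)\|_{L^2}\les h^{1/4}+h^4\tau
+\int_0^\tau\big(\|\alpha\|_{L^\infty}^2+\|\alpha^0\|_{L^\infty}^2\big)
\|U-U^0\|_{L^2}\,d\tau' .
\]
Here we bounded the quintic term in $L^1L^2$ by
$h^4\|\alpha\|_{L^\infty L^\infty}^2\Gamma^2K\les h$. By Gronwall's lemma,
\[
\|(U-U^0)(\tau)\|_{L^2}\les h^{1/4}+h^4\tau\les\e^{1/8}+\e^4t .
\]
It remains to return to the original unknowns. We have
$\beta=\frac\e2e^{-it}U$ and $4\tau=\e^2t$. By \eqref{eq:close},
Lemma~\ref{lem:sizes} and the bound
$\|W-\beta\|_{L^2}\le h^2\|\Delta\beta\|_{L^2}$,
\[
\|\beta-(-E+iv)\|_{L^2}\les\mu^4h^{7/2}\les\e h .
\]
The theorem follows.
\end{proof}

\end{document}
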